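\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pair}[2]{\langle #1,#2^{\vee}\rangle}
\newcommand{\QX}{\widetilde{\mathcal Q}_X}
\newcommand{\OO}{\mathcal O}

\title{Straight paths and the cohomology of\\ homogeneous vector bundles on any $G/P$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the cohomology of every homogeneous vector bundle on every rational homogeneous variety $G/P$ by composing the maps of a quiver representation along straight segments. Ottaviani and Rubei did this on Hermitian symmetric varieties of ADE type. In general the arrows have to be changed, and we give the new ones by an explicit formula. An arrow in the direction of a root $\beta$ has length at most $m_\beta\le 6$, the least positive coefficient of the coroot $\beta^\vee$ at a node defining $P$. We prove that this length is optimal for every $G/P$ and every $\beta$.
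\end{abstract}

\section{Introduction}

The cohomology of an irreducible homogeneous bundle on $X=G/P$ is given by the Borel--Weil--Bott theorem. For a reducible bundle one must also know how the irreducible pieces are glued, and this information is a representation of a quiver. In this paper we read the cohomology from such a representation, for every $G/P$ and in every degree.

We begin with what is known. A homogeneous bundle $E$ has a graded bundle $\gr E=\bigoplus E_\lambda\otimes V_\lambda$, with $E_\lambda$ irreducible. By work of Bondal, Kapranov \cite{BK} and Hille \cite{Hi}, $E$ is determined by a family of linear maps $V_\lambda\to V_{\lambda-\beta}$, where $-\beta$ runs over the weights of $\Omega^1_X$. Let $X$ be Hermitian symmetric of ADE type. Ottaviani and Rubei \cite{OR} joined each weight $\lambda$ to its mirror images $\mu=\lambda-k\beta$ in the adjacent Bott chambers, and composed the $k$ maps met along the segment. Their main theorem says that these compositions form a differential on $H^*(\gr E)$ whose cohomology is $H^*(X,E)$. Boralevi \cite{Bor} extended the computation of $H^0$ to all $G/P$ of ADE type, and showed on $SL(3)/B$ that the construction breaks down in higher degree.

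Some differential on $H^*(\gr E)$ with the right cohomology always exists. It comes from the Bernstein--Gelfand--Gelfand resolution \cite{BGG,Le}, which was used for this purpose by Lachowska and Qi \cite{LQ} and by Hemelsoet and Voorhaar \cite{HV}. Its components are Shapovalov elements, whose degrees grow with the weights. The question is whether these infinitely many maps are still compositions of short arrows between the spaces $V_\lambda$.

Let $\Sigma$ be the set of nodes defining $P$. Let $m_\beta$ be the least positive coefficient of $\beta^\vee$ at a node of $\Sigma$. It is $1$ in the case of \cite{OR}, at most $2$ for the classical groups, and at most $6$ in general. We define a quiver $\QX$ with arrows $\kappa\to\kappa-r\beta$, where $r\le m_\beta$, and we attach to $E$ a representation of it on the spaces $V_\kappa$. All the arrows are values of finitely many explicit functions of $\kappa$.

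\medskip
{\it Our main result (Theorem \ref{main}) is that on every $G/P$ the compositions of these arrows along segments, taken with explicit signs, make $H^*(\gr E)$ a complex with cohomology $H^*(X,E)$. Moreover (Theorem \ref{optimal}) the length $m_\beta$ cannot be lowered, for any $G/P$ and any $\beta$, by any other natural choice of the arrows or of the differential.}
\medskip

In particular, arrows of length one suffice exactly when $X$ is a tower of fibrations with minuscule fibres (Corollary \ref{tower}). This includes all partial flag varieties of $SL(n)$. Odd quadrics and Lagrangian Grassmannians, the Hermitian symmetric cases left out of \cite{OR}, need length two.

The construction of the arrows owes much to work on Verma modules. Our formula is a matrix entry of the inverse Shapovalov form, computed by the recursion of \cite{ABRR}. Mudrov \cite{Mu1} used such entries to split Shapovalov elements into factors of weight $-\beta$ when $\beta^\vee$ has a coefficient $1$; see also \cite{Mus}, and the account of Zhelobenko's work in \cite{Mu1}. The divisibility of singular vectors under translation, which appears in Proposition \ref{factor}(iii), is due to Kuroki \cite{Ku}. Here we need factors which respect the Levi subgroup and do not depend on the segment to which they belong. We obtain them by dividing alternately on the left and on the right. Optimality is proved by a different method, which turns a factorization into a family of spaces of polynomials with prescribed Wronskian.

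In \S2 we fix the notation and recall the complex given by the BGG resolution. In \S3 we construct the quiver and its arrows. In \S4 we compute the cohomology and give examples. In \S5 we prove that the arrows are as short as possible.

\section{Notation and Preliminaries}

Let $G$ be a simply connected complex semisimple group, with Lie algebra $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$. We write $\alpha_i$ for the simple roots, numbered as in Bourbaki, $\omega_i$ for the fundamental weights, $\rho=\sum\omega_i$, and $(\ ,\ )$ for the Killing product. The Weyl group $W$ has length function $l$, and $w\cdot\lambda=w(\lambda+\rho)-\rho$. We write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of simple roots. For each positive root $\gamma$ fix root vectors with $[e_\gamma,f_\gamma]=\gamma^\vee$, and put $e_i=e_{\alpha_i}$, $f_i=f_{\alpha_i}$.

Let $U=U(\mathfrak n^-)$, and let $U_\delta$ be its subspace of weight $-\delta$. Let $\varepsilon\colon U\to\C$ be the algebra homomorphism with $\varepsilon(f_i)=1$ for all $i$. The Verma module of highest weight $\lambda$ is $M(\lambda)=Uv_\lambda$, and $L_\nu$ is the irreducible $G$-module of highest weight $\nu$. A vector is {\it singular} if it is killed by $\mathfrak n^+$.

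\smallskip
{\bf Homogeneous bundles.} Let $\Sigma$ be a set of nodes. Let $P$ be the parabolic subgroup whose Lie algebra $\mathfrak p$ is generated by $\mathfrak n^-$, $\mathfrak h$ and the $e_i$ with $i\notin\Sigma$, and let $X=G/P$. We write $R$ for the Levi subgroup and $\mathfrak p=\mathfrak r\oplus\mathfrak u$ for the Levi decomposition. Let $\Phi_X$ be the set of positive roots which are not roots of $R$. For $\beta\in\Phi_X$ put
\[
m_\beta=\min\{\pair{\omega_i}{\beta}\ :\ i\in\Sigma,\ \pair{\omega_i}{\beta}>0\}.
\]

We identify a homogeneous bundle with its fibre at the base point, a finite dimensional $P$-module. Let $D_1$ be the set of integral weights which are dominant for $R$. For $\lambda\in D_1$ let $E_\lambda$ be the irreducible $P$-module of highest weight $\lambda$. Then $\gr E=\bigoplus E_\lambda\otimes V_\lambda$, where $V_\lambda=V_\lambda(E)$ is the space of vectors of weight $\lambda$ in $E$ killed by all $e_i$ with $i\notin\Sigma$.

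The generalized Verma module $M_P(\lambda)$ is the quotient of $M(\lambda)$ by the submodule generated by the singular vectors $f_i^{\pair{\lambda}{\alpha_i}+1}v_\lambda$, $i\notin\Sigma$. As a $\mathfrak p$-module it is $U(\mathfrak p)\otimes_{U(\mathfrak r)}E_\lambda$, so $V_\lambda(E)=\operatorname{Hom}_{\mathfrak p}(M_P(\lambda),E)$.

\smallskip
{\bf Natural maps.} A {\it natural map} $V_\lambda\to V_\mu$ is a natural transformation between these two functors of $E$. We call $a\in U_\delta$ {\it admissible at} $\lambda$ if $e_iav_\lambda=0$ in $M(\lambda)$ for all $i\notin\Sigma$. In that case multiplication by $a$ is a natural map $V_\lambda\to V_{\lambda-\delta}$. Admissibility depends only on the numbers $\pair{\lambda}{\alpha_i}$ with $i\notin\Sigma$. So it is unchanged if we add to $\lambda$ a weight $\omega_i$ with $i\in\Sigma$.

The highest weights of the $R$-module $\mathfrak u\otimes E_\kappa$ are smaller than $\kappa$. Hence the $R$-isotypic components of $E$ whose highest weight is not $\ge\mu$ span a $P$-submodule. The quotient $E_{\ge\mu}$ has the same weight spaces as $E$ in the weights $\ge\mu$. The same construction applied to $M_P(\lambda)$ gives a finite dimensional $P$-module $E(\lambda,\mu)$.

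\begin{lemma}\label{natural}
Let $\lambda,\mu\in D_1$. Every natural map $V_\lambda\to V_\mu$ is multiplication by some $a\in U_{\lambda-\mu}$. If $\mu\le\lambda$ and $\pair{\lambda}{\alpha_i}$ is at least the height of $\lambda-\mu$ for all $i\notin\Sigma$, then $M(\lambda)\to E(\lambda,\mu)$ is bijective in the weights $\ge\mu$, and $a$ is unique and admissible at $\lambda$.
\end{lemma}

\begin{proof}
Replacing $E$ by $E_{\ge\mu}$ does not change $V_\mu$. Every vector of $V_\lambda(E_{\ge\mu})$ is the image of $v_\lambda$ under a morphism from $E(\lambda,\mu)$. So a natural map is determined by its value $av_\lambda\in V_\mu(E(\lambda,\mu))$ on $v_\lambda$. Under the last hypothesis the kernel of $M(\lambda)\to M_P(\lambda)$ has no weight $\ge\mu$, and the remaining assertions follow.
\end{proof}

{\bf Bott pairs and signs.} Let $W^1=\{w\in W: w\cdot0\in D_1\}$. By Bott's theorem \cite{Bott}, $E_\lambda$ has cohomology only if $\lambda=w\cdot\nu$ with $w\in W^1$ and $\nu$ dominant. In this case the cohomology is $L_\nu$, in degree $l(w)$. We fix these identifications once and for all.

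We call $(\lambda,\mu)$ a {\it Bott pair} if $\lambda=w\cdot\nu$ and $\mu=w'\cdot\nu$, where $\nu$ is dominant, $w,w'\in W^1$, $l(w')=l(w)+1$, and $w'=s_\beta w$ for a positive root $\beta$. Then $\beta\in\Phi_X$ and $\mu=\lambda-k\beta$, with $k=\pair{\lambda+\rho}{\beta}>0$.

Consider the Clifford algebra of the real span of the roots, with $x^2=(x,x)$, and let $\bar\beta$ be the unit vector in the direction of $\beta$. For each $w\in W$ choose a word $w=s_{\alpha_{i_1}}\cdots s_{\alpha_{i_p}}$ and put $\tilde w=\bar\alpha_{i_1}\cdots\bar\alpha_{i_p}$. This is one of the two lifts of $w$ to the Pin group. So for $w'=s_\beta w$, with $\beta$ positive, there is a sign $\sigma(w',w)$ such that
\begin{equation}\label{sign}
\bar\beta\,\tilde w=\sigma(w',w)\,\tilde w'.
\end{equation}
For a Bott pair we write $\sigma_{\mu\lambda}=\sigma(w',w)$.

\begin{lemma}\label{square}
The product of the signs on the four edges of a Bruhat interval of length two is $-1$.
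\end{lemma}

\begin{proof}
Let $(\beta_1,\beta_2)$ and $(\gamma_1,\gamma_2)$ be the roots labelling the two maximal chains, and let $\sigma$ be the product. Then $\bar\beta_2\bar\beta_1=\sigma\bar\gamma_2\bar\gamma_1$. Hence $\bar\beta_2\wedge\bar\beta_1=\sigma\,\bar\gamma_2\wedge\bar\gamma_1\ne0$, and the four roots lie in a plane. Exactly one of the two chains is increasing for a given reflection order \cite[\S4]{Dy}. On the positive roots of a plane a reflection order is one of the two angular orders. So the two pairs have opposite orientations.
\end{proof}

{\bf Shapovalov elements.} For a fixed positive root $\beta$ and $k\in\Z$ let
\[
H_k=\{\lambda\in\mathfrak h^*:\pair{\lambda+\rho}{\beta}=k\}.
\]
The singular vectors of a given weight in a Verma module span at most a line \cite[\S4.2]{Hu}. For $k\ge0$ there is a polynomial map $\theta=\theta_\beta\colon H_k\to U_{k\beta}$ such that $\theta(\lambda)v_\lambda$ is singular and $\varepsilon(\theta(\lambda))=1$. This is Shapovalov's theorem \cite[\S4.12]{Hu}; the condition on $\varepsilon$ says that the PBW monomial involving only simple roots has coefficient $1$. On $H_0$ we have $\theta=1$.

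The next statement is a known consequence of the BGG resolution (compare \cite{LQ,HV}).

\begin{prop}\label{bgg}
The maps
\[
\sigma_{\mu\lambda}\,\mathrm{id}\otimes\theta_\beta(\lambda)\colon L_\nu\otimes V_\lambda\longrightarrow L_\nu\otimes V_\mu,
\]
summed over all Bott pairs, form a differential on $H^*(\gr E)$ with cohomology $H^*(X,E)$.
\end{prop}

\begin{proof}
Since $\varepsilon$ is multiplicative, the embeddings $M(\mu)\to M(\lambda)$ given by $v_\mu\mapsto\theta_\beta(\lambda)v_\lambda$ commute on every Bruhat interval of length two. Multiply them by signs as in Lemma \ref{square}. By the theorem of Lepowsky \cite{Le}, the induced maps of generalized Verma modules form a resolution of $L_\nu$, with $i$-th term $\bigoplus_{w\in W^1,\ l(w)=i}M_P(w\cdot\nu)$. These terms are projective $(\mathfrak p,\mathfrak r)$-modules. By \cite{Bott},
\[
\operatorname{Hom}_G(L_\nu,H^i(X,E))=\operatorname{Ext}^i_{(\mathfrak p,\mathfrak r)}(L_\nu,E).
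\]
It remains to apply $\operatorname{Hom}_{\mathfrak p}(-,E)$ to the resolution.
\end{proof}

\section{The Quiver and its Arrows}

For $\kappa\in\mathfrak h^*$ and $\delta$ in the root lattice put
\[
C_\kappa(\delta)=2(\kappa+\rho,\delta)-(\delta,\delta).
\]
The following lemma is the recursion of \cite{ABRR}. We shall use it again in \S5.

\begin{lemma}\label{rec}
Let $Z$ be a $\mathfrak g$-module and let $z=\sum z_\delta$ be a singular vector of $Z\otimes M(\kappa)$, where $z_\delta\in Z\otimes U_\delta v_\kappa$. Then
\[
C_\kappa(\delta)\,z_\delta=-\sum_{\gamma>0}(\gamma,\gamma)\,(e_\gamma\otimes f_\gamma)\,z_{\delta-\gamma}.
\]
\end{lemma}

\begin{proof}
The Casimir operator is a scalar on $M(\kappa)$. It follows that $\sum_{\gamma>0}(\gamma,\gamma)f_\gamma e_\gamma$ acts on $U_\delta v_\kappa$ as $C_\kappa(\delta)$. Since $z$ is singular, $(1\otimes e_\gamma)z_\delta=-(e_\gamma\otimes1)z_{\delta-\gamma}$.
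\end{proof}

For each $\beta\in\Phi_X$ we choose a node $i\in\Sigma$ with $\pair{\omega_i}{\beta}=m_\beta$. When $\beta$ is fixed we write $\omega=\omega_i$ and $m=m_\beta$. Let $y$ be a highest weight vector of $L_\omega$. Let $y^*$ be the linear form with $y^*(y)=1$ which vanishes on the other weight spaces. For $p\in\Z$, the weight $\omega-p\beta$ occurs in $L_\omega$ exactly when $0\le p\le m$. It has multiplicity one for $p=0$ and for $p=m$.

\begin{defn}\label{defT}
For $1\le r\le m$ define rational maps $\mathfrak h^*\to U_{r\beta}$ by
\[
S_r(\kappa)=\sum(-1)^N\,
\frac{y^*(e_{\gamma_N}\cdots e_{\gamma_1}f_\beta^{\,r}y)\ \prod_{p=1}^N(\gamma_p,\gamma_p)}
{\prod_{p=1}^{N-1}C_\kappa(\gamma_1+\dots+\gamma_p)}\ f_{\gamma_N}\cdots f_{\gamma_1},
\qquad
T_r=\frac{S_r}{\varepsilon(S_r)}.
\]
The sum is over all sequences $(\gamma_1,\dots,\gamma_N)$ of positive roots with sum $r\beta$.
\end{defn}

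We use $T_r$ only on the hyperplanes listed in the next proposition, where all its denominators cancel.

\begin{prop}\label{factor}
\ 
\begin{enumerate}
\item[(i)] For $1\le r\le m$, the restriction of $T_r$ to $H_r$ is $\theta$.
\item[(ii)] Let $n$ be an integer with $n\le0$ or $n\ge m$. The restriction of $T_m$ to $H_n$ is polynomial, and $T_m(\kappa)$ is admissible at $\kappa$ for all $\kappa\in H_n$.
\item[(iii)] If $\lambda\in H_k$ and $k\ge0$, then $\theta(\lambda+\omega)=T_m(\lambda-k\beta)\,\theta(\lambda)$.
\item[(iv)] If $\lambda\in H_k$ and $k\ge m$, then $\theta(\lambda)=\theta(\lambda+\omega-m\beta)\,T_m(\lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}
On $H_n$ we have
\begin{equation}\label{casimir}
C_\kappa(p\beta)=p(n-p)(\beta,\beta).
\end{equation}
If $\delta\notin\Z\beta$, then $C_\kappa(\delta)$ is a nonconstant function on $H_n$. Call $\kappa\in H_n$ {\it general} if none of these functions vanishes at $\kappa$. The general weights are Zariski dense in $H_n$. If $\lambda\in H_k$ is general, so is $s_\beta\cdot\lambda=\lambda-k\beta\in H_{-k}$.

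If $M(\kappa)$ is simple, it is a dual Verma module, hence cofree over $\mathfrak n^+$. So $L_\omega\otimes M(\kappa)$ has a unique singular vector $z^r(\kappa)$ whose component with $\delta=0$ is $f_\beta^ry\otimes v_\kappa$. Its weight is $\kappa+\omega-r\beta$, and its other components are computed recursively by Lemma \ref{rec}. By continuity the resulting formula gives a singular vector whenever $C_\kappa(\delta)\ne0$ for $0<\delta\le r\beta$. The last component is
\begin{equation}\label{last}
z^r(\kappa)_{r\beta}=C_\kappa(r\beta)^{-1}\ y\otimes S_r(\kappa)v_\kappa .
\end{equation}

(i) The other components are regular at a general point of $H_r$. Multiplying $z^r(\kappa)$ by $C_\kappa(r\beta)$ and restricting to $H_r$, we see that $S_r(\kappa)v_\kappa$ is singular there. Thus $S_r=\varepsilon(S_r)\theta$ on $H_r$. Now let $\kappa$ tend to infinity in $H_r$ along a generic direction. All terms of $S_r$ tend to zero, except the one for the sequence $(\beta,\dots,\beta)$. That term is constant, and it is nonzero because $r\le m$. So $S_r$ does not vanish identically on $H_r$, and (i) follows.

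For the other statements we need a uniqueness property.

{\it Claim. Let $\lambda\in H_k$ be general, with $k\ge0$, and let $\xi$ be $\omega$ or $\omega-m\beta$. Suppose that $k=0$ or that $\xi-k\beta$ is not a weight of $L_\omega$. Then the singular vectors of weight $\lambda+\xi-k\beta$ in $L_\omega\otimes M(\lambda)$ span at most a line.}

Let $z\ne0$ be such a vector, and let $\delta$ be minimal with $z_\delta\ne0$. Lemma \ref{rec} gives $C_\lambda(\delta)=0$, so $\delta$ is $0$ or $k\beta$. The hypothesis forces $\delta=k\beta$. By minimality $z_{k\beta}$ is killed by $1\otimes\mathfrak n^+$, so it lies in the line $(L_\omega)_\xi\otimes\theta(\lambda)v_\lambda$. Thus $z\mapsto z_{k\beta}$ is an injection into a line, which proves the claim.

Let $\pi=y^*\otimes1\colon L_\omega\otimes M(\lambda)\to M(\lambda)$. It commutes with $\mathfrak n^-$ and with the $e_i$, $i\notin\Sigma$, because $y^*$ vanishes on the images of these operators.

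Take $\lambda\in H_k$ general, with $k\ge0$, and embed $M(\lambda-k\beta)$ in $M(\lambda)$ by means of $\theta(\lambda)$. By \eqref{casimir} the vector $z^m(\lambda-k\beta)$ is defined. This vector and $\theta(\lambda+\omega)(y\otimes v_\lambda)$ are nonzero singular vectors of weight $\lambda+\omega-(m+k)\beta$. They are proportional, by the claim with $\xi=\omega-m\beta$. Applying $\pi$ and \eqref{last} we find
\[
S_m(\lambda-k\beta)\,\theta(\lambda)=c\,\theta(\lambda+\omega),\qquad c\ne0 .
\]
Applying $\varepsilon$ gives $c=\varepsilon(S_m(\lambda-k\beta))$. This is (iii) for general $\lambda$.

For $k=m$, (iv) is (i). Take $\lambda\in H_k$ general, with $k>m$. Then $z^m(\lambda)$ is defined, and its weight lies in $H_{k-m}$. The vectors $\theta(\lambda+\omega-m\beta)z^m(\lambda)$ and $y\otimes\theta(\lambda)v_\lambda$ are singular of weight $\lambda+\omega-k\beta$. They are nonzero, since $L_\omega\otimes M(\lambda)$ is free over the domain $U$. They are proportional, by the claim with $\xi=\omega$. Applying $\pi$ and then $\varepsilon$ gives (iv) for general $\lambda$.

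Finally, regard (iii) and (iv) as linear systems for the unknown $T_m$. Their coefficients are polynomial on $H_k$. Their matrices are injective at {\it every} point of $H_k$, because $\theta$ never vanishes and $U$ is a domain. By Cramer's rule the solution is regular on all of $H_k$, hence polynomial, and both identities hold everywhere. Admissibility at general points follows by applying $\pi$ to $z^m(\kappa)$, or from (i) if $n=m$. It holds at all points by continuity.
\end{proof}

\begin{defn}\label{defQ}
The vertices of the quiver $\QX$ are the weights in $D_1$. Let $\kappa\in D_1$, $\beta\in\Phi_X$ and $n=\pair{\kappa+\rho}{\beta}$. The arrows starting at $\kappa$ in the direction $\beta$ are those of the following table whose head lies in $D_1$.
\[
\begin{array}{|l|l|l|l|}
\hline
&\text{condition}&\text{head}&\text{element of }U\\
\hline
\text{long}&n\le m\ \text{ or }\ n\ge2m&\kappa-m\beta&T_m(\kappa-\omega)\\
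\text{short}&0<n<m&\kappa-n\beta&T_n(\kappa)\\
\text{short}&m<n<2m&\kappa-(n-m)\beta&T_{n-m}(\kappa-\omega)\\
\hline
\end{array}
\]
An arrow $\kappa\to\kappa-r\beta$ has {\it length} $r$. The representation $[E]$ of $\QX$ associates $V_\kappa(E)$ to the vertex $\kappa$, and to each arrow the multiplication by the element in the last column.
\end{defn}

Since $\kappa-\omega\in H_{n-m}$, Proposition \ref{factor} shows that these elements are defined and admissible at $\kappa$. So $E\mapsto[E]$ is an exact functor. If $m_\beta=1$ there are no short arrows, and there is one arrow $\kappa\to\kappa-\beta$ whenever both weights are vertices.

Call $\beta\in\Phi_X$ {\it generating} if its coefficients at the simple roots indexed by $\Sigma$ have sum $1$. If $G$ is of ADE type, every generating root has $m_\beta=1$.

\begin{prop}\label{faithful}
Suppose that $m_\beta=1$ for every generating root. Then $E\mapsto[E]$ is fully faithful.
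\end{prop}

\begin{proof}
The $f_\beta$ with $\beta$ generating span an $R$-module $\mathfrak u_1$ which generates $\mathfrak u$. A family of linear maps $V_\kappa(E)\to V_\kappa(E')$ is the same as an $R$-morphism $E\to E'$. It is a $P$-morphism if it commutes with the action of $\mathfrak u_1$. This can be tested on the highest weight vectors of the $R$-modules $\mathfrak u_1\otimes E_\kappa\subset M_P(\kappa)$. Their weights have the form $\kappa'=\kappa-\beta\in D_1$ with $\beta$ generating. So it suffices to show that those of weight $\kappa'$ are multiples of $T_1(\kappa-\omega)v_\kappa$.

Write $M_R$ for Verma modules of $\mathfrak r$. As $\kappa'$ is dominant for $R$, the module $M_R(\kappa')$ is projective \cite[\S3.8]{Hu}. So taking highest weight vectors of weight $\kappa'$ is an exact functor. Now $\mathfrak u_1\otimes E_\kappa$ is a quotient of $\mathfrak u_1\otimes M_R(\kappa)\subset M(\kappa)$, which is filtered by the $M_R(\kappa-\gamma)$ with $\gamma$ generating. Among these only $M_R(\kappa')$ has a highest weight vector of weight $\kappa'$. Hence such vectors span a line in $\mathfrak u_1\otimes M_R(\kappa)$, and $T_1(\kappa-\omega)v_\kappa$ is a nonzero vector on it.
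\end{proof}

\section{Computation of Cohomology}

\begin{lemma}\label{path}
Let $(\lambda,\mu)$ be a Bott pair, with $\mu=\lambda-k\beta$. There is exactly one path in $\QX$ from $\lambda$ to $\mu$ all of whose arrows have direction $\beta$. The product of the elements of $U$ along this path is $\theta_\beta(\lambda)$.
\end{lemma}

\begin{proof}
All the weights $\lambda-p\beta$ with $0\le p\le k$ are vertices, by convexity. We construct the path by induction on $k$, for all $\lambda\in H_k$ such that $\lambda$ and $\mu=\lambda-k\beta$ lie in $D_1$.

For $k=0$ take the empty path. For $0<k<m$ take the short arrow, which is $\theta(\lambda)$ by Proposition \ref{factor}(i). Let $k\ge m$. Part (iii) of the same proposition, applied to $\lambda-\omega\in H_{k-m}$, gives
\[
\theta(\lambda)=T_m(\mu+m\beta-\omega)\ \theta(\lambda-\omega).
\]
At the vertex $\mu+m\beta$ we have $n=2m-k\le m$. So the left factor is the long arrow $\mu+m\beta\to\mu$. If $k=m$ the right factor is $1$. If $m<k<2m$ it is the short arrow $\lambda\to\mu+m\beta$. If $k\ge2m$, part (iv) gives
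\[
\theta(\lambda-\omega)=\theta(\lambda-m\beta)\ T_m(\lambda-\omega).
\]
Here the right factor is the long arrow $\lambda\to\lambda-m\beta$. The induction hypothesis applies to $\lambda-m\beta\in H_{k-2m}$, whose mirror image is $\mu+m\beta$.

For uniqueness we follow the value of $n$, which goes from $k$ to $-k$. A long arrow preserves $n$ modulo $2m$, and a short arrow changes its sign modulo $2m$. If $m$ divides $k$, no short arrow is ever available. Otherwise the path must contain an odd number of short arrows. It is forced until it reaches the vertex with $0<n<2m$. There it must take the short arrow, since the long one makes $n$ negative. After that at most one more short arrow is available, so all the remaining arrows are long.
\end{proof}

\begin{defn}
For a Bott pair $\lambda=w\cdot\nu$, $\mu=w'\cdot\nu$, let $g_{\mu\lambda}\colon V_\lambda\to V_\mu$ be the composition of the maps of $[E]$ along the path of Lemma \ref{path}. With the signs \eqref{sign}, put
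\[
c_i=\sum_{l(w)=i}\sigma_{\mu\lambda}\ \mathrm{id}_{L_\nu}\otimes g_{\mu\lambda}\ \colon\ H^i(\gr E)\longrightarrow H^{i+1}(\gr E).
\]
\end{defn}

\begin{thm}\label{main}
Let $X=G/P$ be any rational homogeneous variety and let $E$ be a homogeneous bundle on $X$. Then $(H^*(\gr E),c_*)$ is a complex, and for all $i$
\[
H^i(X,E)\simeq\frac{\operatorname{Ker}c_i}{\operatorname{Im}c_{i-1}}
\]
as $G$-modules, functorially in $E$.
\end{thm}

\begin{proof}
By Lemma \ref{path}, $g_{\mu\lambda}$ is multiplication by $\theta_\beta(\lambda)$. So $c_*$ is the differential of Proposition \ref{bgg}.
\end{proof}

{\bf Remark.} Let $X$ be Hermitian symmetric of ADE type. Then every root of $\Phi_X$ is generating, and the proof of Proposition \ref{faithful} shows that our arrows are nonzero multiples of those of \cite{OR}. The Bott pairs are the mirror pairs in adjacent Bott chambers. We thus recover the complex of Ottaviani and Rubei, up to a nonzero scalar on each component. On a general $G/P$ the two chambers of a Bott pair need not share a wall.

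\medskip
In the examples we write $\kappa_i=\pair{\kappa}{\alpha_i}$.

\begin{exa}
Let $X=SL(3)/B$. The arrows in the directions $\alpha_1$ and $\alpha_2$ are $f_1$ and $f_2$. For $\beta=\alpha_1+\alpha_2$ and $\omega=\omega_1$, the arrow starting at $\kappa$ is
\[
f_1f_2+\kappa_2\,[f_1,f_2].
\]
The arrow used in \cite{BK,Bor} is the commutator alone. After this correction, composition along segments works in all degrees.
\end{exa}

\begin{exa}\label{quadric}
Let $X=Q_3$, so that $G$ has type $B_2$ and $\Sigma=\{1\}$. The two long roots have $m_\beta=1$. The short root $\beta=\alpha_1+\alpha_2$ has $m_\beta=2$. Put
\[
x=[f_1,f_2],\qquad a=f_1f_2+\tfrac12\kappa_2\,x,\qquad q=x^2-2f_1[x,f_2].
\]
Here $a$ gives the natural map $V_\kappa\to V_{\kappa-\beta}$, and $q$ is the invariant quadratic element of $\operatorname{Sym}^2\mathfrak u$. The short arrows are given by $a$, and the long arrow starting at $\kappa$ is
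\[
a^2-\left(\kappa_1+\tfrac12\kappa_2\right)^2q .
\]
The compositions along segments of length $1,2,3,4$ are
\[
a,\qquad a^2-\tfrac14q,\qquad (a^2-q)\,a,\qquad (a^2-\tfrac94q)(a^2-\tfrac14q).
\]
\end{exa}

\section{Wronskians and the Length of the Arrows}

Fix $\beta\in\Phi_X$ and $k\ge1$. Choose an integral weight $\eta$ such that
\begin{itemize}
\item $(\eta,\beta)=0$, and $(\eta,\alpha_i)>0$ for $i\notin\Sigma$;
\item $(\eta,\delta)\ne0$ whenever $\delta\notin\Z\beta$ is a root or satisfies $0<\delta<k\beta$.
\end{itemize}
This is possible because the support of $\beta$ meets $\Sigma$, so the first condition defines a nonempty open rational cone in $\beta^\perp$. Choose an integral weight $\lambda_0\in H_k$, and for $s\in\Z$ put
\[
\lambda_s=\lambda_0+s\eta,\qquad \mu_s=\lambda_s-k\beta .
\]
For $s\gg0$ the weights $\lambda_s+\rho$ and $\mu_s+\rho$ are regular and dominant for $R$, and $\beta^\perp$ is the only root hyperplane which separates them. So $(\lambda_s,\mu_s)$ is a Bott pair.

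Let $\Delta_i(g)=y_i^*(gy_i)$ be the highest matrix coefficient of $L_{\omega_i}$. We recall some standard facts. The ring $\C[G]$ is factorial and the $\Delta_i$ are prime. The open set $G^\circ=PN^+$, where $N^+=\exp\mathfrak n^+$, is defined by $\Delta_i\ne0$ for $i\in\Sigma$. The quotient $\Omega=P\backslash G^\circ$ is an affine space.

Let $\C[t]_{<k}$ be the space of polynomials of degree less than $k$. The Wronskian of a subspace of $\C[t]_{<k}$ is defined up to a nonzero scalar.

\begin{prop}\label{wronski}
Let $0<\gamma<k\beta$. Suppose that for infinitely many $s>0$ we have $\theta(\lambda_s)=b_sa_s$, where $a_s\in U_\gamma$ is admissible at $\lambda_s$ and $b_s\in U_{k\beta-\gamma}$ is admissible at $\lambda_s-\gamma$. Then $\gamma=j\beta$ for an integer $j$, and there are integers $n_i\ge0$, $i\in\Sigma$, with
\begin{equation}\label{fuchs}
j(k-j)=\sum_{i\in\Sigma}n_i\pair{\omega_i}{\beta}.
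\end{equation}
Moreover there is a morphism $K\colon\Omega\to Gr(j,\C[t]_{<k})$ such that the Wronskian of $K(Pg)$ is $\prod_{i\in\Sigma}\Delta_i(g\exp tf_\beta)^{n_i}$.
\end{prop}

\begin{proof}
{\it Step 1: we spread the factorization over $\Omega$.}
The Lie algebra $\mathfrak g$ acts on the polynomial ring $\OO=\C[\Omega]$ by $(x\phi)(g)=\frac{d}{dt}\phi(g\exp tx)|_{t=0}$. The weight spaces of $\OO$ are finite dimensional and its weights are $\le0$. Let $\mathcal D=\OO\otimes U$ be the algebra in which $[x,\phi]=x(\phi)$ for $x\in\mathfrak n^-$ and $\phi\in\OO$. Its weight spaces are finite dimensional too. The module $\OO\otimes M(\lambda)$ is free of rank one over $\mathcal D$, with generator $1\otimes v_\lambda$.

Evaluation at the base point is a $\mathfrak p$-linear map $\OO\otimes M(\lambda)\to M(\lambda)$. It maps the singular vectors bijectively onto the vectors fixed by $N^+\cap P$. Indeed the inverse sends $v$ to the function $Pn\mapsto n^{-1}v$, for $n\in N^+$. So for each $a\in U_\gamma$ admissible at $\lambda$ there is a unique $\hat a\in\mathcal D$ such that $\hat a(1\otimes v_\lambda)$ is singular and has value $av_\lambda$ at the base point. It has weight $-\gamma$.

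This singular vector defines a map $\OO\otimes M(\lambda-\gamma)\to\OO\otimes M(\lambda)$ which is linear over $\OO$ and over $\mathfrak g$. Hence, if $b$ is admissible at $\lambda-\gamma$, the vector $\hat b\hat a(1\otimes v_\lambda)$ is singular. Its value at the base point is $bav_\lambda$. Since $1\otimes\theta(\lambda)v_\lambda$ is already singular, we conclude that
\[
\hat b_s\hat a_s=\theta(\lambda_s)\quad\text{in }\mathcal D .
\]

{\it Step 2: we let $s$ tend to infinity.}
The $\hat a_s$ and the $\hat b_s$ are nonzero and lie in two fixed finite dimensional spaces. After rescaling them and passing to a subsequence, they converge to nonzero elements $A$ and $B$ of $\mathcal D$, and $BA\in U_{k\beta}$.

Apply Lemma \ref{rec} with $Z=\OO$. The operators on its right hand side do not depend on $s$. For $0<\delta<k\beta$ with $\delta\notin\Z\beta$, the scalars $C_{\lambda_s}(\delta)$ and $C_{\lambda_s-\gamma}(\delta)$ tend to infinity. So the corresponding components of $A$ and $B$ vanish. In other words, $A$ and $B$ lie in the subring $\OO[f_\beta]$.

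In this ring degrees add and leading coefficients multiply. Therefore $BA$ is a nonzero multiple of $f_\beta^k$. The leading coefficients of $A$ and $B$ are units of $\OO$, hence constants. After rescaling,
\[
f_\beta^k=BA,\qquad A=f_\beta^j+\phi_1f_\beta^{j-1}+\dots+\phi_j,\qquad \phi_p\in\OO .
\]
Comparing weights gives $\gamma=j\beta$. Lemma \ref{rec} for $\delta=j\beta$, together with \eqref{casimir}, gives in the limit
\begin{equation}\label{trace}
j(k-j)=-e_\beta(\phi_1).
\end{equation}

{\it Step 3: we solve the differential equation.}
Along the curve $t\mapsto g\exp tf_\beta$, with $g\in G^\circ$, the operator $f_\beta$ becomes $d/dt$. So $A$ becomes a monic differential operator of order $j$, regular at $t=0$, which is a right factor of $(d/dt)^k$. Its solutions near $0$ form a $j$-dimensional subspace $K(Pg)$ of $\C[t]_{<k}$. Take the basis of solutions whose initial data form the identity matrix. Its Taylor coefficients are regular functions of $g$, so $K$ is a morphism.

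The Wronskian $F(g,t)$ of this basis is regular on $G^\circ\times\C$. It satisfies
\[
F(g,0)=1,\qquad \partial_tF=-\phi_1(g\exp tf_\beta)\,F .
\]
Hence $F(g,t)\ne0$ whenever $g\exp tf_\beta\in G^\circ$. The functions $\Delta_i(g\exp tf_\beta)$ are prime in $\C[G\times\C]$, because $(g,t)\mapsto(g\exp tf_\beta,t)$ is an automorphism. The units of $\C[G^\circ\times\C]$ do not depend on $t$. It follows that
\[
F(g,t)=\prod_{i\in\Sigma}\left(\frac{\Delta_i(g\exp tf_\beta)}{\Delta_i(g)}\right)^{n_i},\qquad n_i\ge0 .
\]
Differentiating at $t=0$ gives $\phi_1=-\sum n_i\,f_\beta(\Delta_i)/\Delta_i$. We have $e_\beta\Delta_i=0$ and $e_\beta f_\beta\Delta_i=\pair{\omega_i}{\beta}\Delta_i$. So \eqref{trace} becomes \eqref{fuchs}.
\end{proof}

For $k=m_\beta$ the relation \eqref{fuchs} has no solution, apart from a few cases in types $F_4$, $E_7$ and $E_8$. The next two lemmas deal with these cases.

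\begin{lemma}\label{split}
Suppose that $m_\beta\ge4$ and that $d=\pair{\omega_i}{\beta}$ is $4$ or $6$ for some $i\in\Sigma$. Then there is a morphism $p\mapsto Pg(p)$ from $\C^d$ to $\Omega$ such that $\Delta_i(g(p)\exp tf_\beta)$ is a nonzero multiple of $\prod_{r=1}^d(1+p_rt)$.
\end{lemma}

\begin{proof}
We may assume that $G$ is simple, hence of type $E_7$, $E_8$ or $F_4$. We may also rescale $f_\beta$. The stabilizer of $\omega_i$ in $W$ is transitive on the roots of a given length with a given nonzero coefficient at $\alpha_i$ \cite[Lemma 1]{ABS}.

{\it Types $E_7$ and $E_8$.} Here $i=4$ in $E_7$, and $i\in\{3,4,5,6\}$ in $E_8$. The value $d=6$ occurs only for $i=4$ in $E_8$. In the following table a root is written as the string of its coefficients at $\alpha_1,\dots,\alpha_8$.
\[
\begin{array}{c|l}
i&\gamma_1,\gamma_2,\dots\\
\hline
3&00100000,\ 11121000,\ 01122210,\ 10111111\\
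4&00010000,\ 01111000,\ 10111100,\ 01011110,\ 00111111,\ 11110000\\
5&00001000,\ 01121100,\ 10111110,\ 01011111\\
6&00000100,\ 01122110,\ 10111111,\ 12232100
\end{array}
\]
In each row every root has coefficient $1$ at $\alpha_i$. Consecutive roots have Cartan integer $-1$, and the other pairs are orthogonal. The first four roots for $i=4$ lie in $E_7$. So, by transitivity, $\beta$ is the sum of $d$ positive roots which form a chain of type $A_d$ and have coefficient $1$ at $\alpha_i$.

This chain defines a homomorphism $SL(d+1)\to G$. It sends upper unitriangular matrices into $N^+$, and it pulls $\Delta_i$ back to the product of the leading principal minors of sizes $1,\dots,d$. Index rows and columns by $0,\dots,d$. Then $f_\beta$ is the elementary matrix in position $(d,0)$. Let $g(p)$ be the unitriangular matrix with
\[
g_{0d}=p_1,\qquad g_{0r}=-1,\quad g_{rd}=p_{r+1}-p_r\quad(0<r<d),
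\]
and no other nonzero entry off the diagonal. Right multiplication by $\exp tf_\beta$ adds $t$ times the last column to the first. The leading minor of size $r$ then equals $1+p_rt$, as one sees by adding rows $1,\dots,r-1$ to row $0$.

{\it Type $F_4$.} Here $i=2$, $d=4$ and $\omega_2=2\epsilon_1+\epsilon_2+\epsilon_3$. The root $\beta$ is $\epsilon_1$ or $\frac12(\epsilon_1+\epsilon_2+\epsilon_3\pm\epsilon_4)$. The other coefficients of $\beta^\vee$ lie between $1$ and $3$, so $\Sigma=\{2\}$. Conjugating by an element of $R$, we may assume $\beta=\epsilon_1$.

The roots $\epsilon_1-\epsilon_2$, $\epsilon_2-\epsilon_4$, $\epsilon_4$ define a homomorphism $Spin(7)\to G$. Under it $\omega_2$ restricts to the sum of the first two fundamental weights. Let $u_0,u_{\pm1},u_{\pm2},u_{\pm3}$ be a standard weight basis of $\C^7$, with $(u_r,u_{-r})=1$. For $g\in Spin(7)$ put $\xi_r=g^{-1}u_{-r}$. The coset $Pg$ depends only on the isotropic flag $\langle\xi_1\rangle\subset\langle\xi_1,\xi_2\rangle$. Put $u(t)=\exp(tf_\beta)u_1$. Since $f_\beta u_2=0$,
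\[
\Delta_2(g\exp tf_\beta)=(\xi_1,u(t))\,\big[(\xi_1,u(t))(\xi_2,u_2)-(\xi_1,u_2)(\xi_2,u(t))\big].
\]
For any $x_1,x_2\in\langle u_1,u_0,u_{-1}\rangle$, the vectors
\[
\xi_1=x_1+u_{-2}-\tfrac12(x_1,x_1)u_2,\qquad
\xi_2=x_2-(x_1,x_2)u_2+u_{-3}-\tfrac12(x_2,x_2)u_3
\]
span an isotropic plane. For them the expression above is $-(x_1,u(t))(x_2,u(t))$. The map $x\mapsto(x,u(t))$ identifies $\langle u_1,u_0,u_{-1}\rangle$ with $\C[t]_{<3}$. We take for $x_1$ and $x_2$ the vectors corresponding to $(1+p_1t)(1+p_2t)$ and $(1+p_3t)(1+p_4t)$.
\end{proof}

\begin{lemma}\label{galois}
Let $(j,k)$ be $(2,4)$, $(2,5)$ or $(3,5)$, and let $d=j(k-j)$. There is no morphism $\C^d\to Gr(j,\C[t]_{<k})$ which sends each $p$ to a subspace with Wronskian $\prod_{r=1}^d(1+p_rt)$.
\end{lemma}

\begin{proof}
The Wronskian is a linear projection $Gr(j,\C[t]_{<k})\to\mathbf P^d$ in the Pl\"ucker coordinates, and it has no base points. So it is finite, and its degree is that of the Grassmannian. This is $2$ for $k=4$ and $5$ for $k=5$. The map $\C^d\to\mathbf P^d$ given by $p\mapsto\prod(1+p_rt)$ is generically a Galois cover, with group the symmetric group $\mathfrak S_d$.

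A lift to the Grassmannian would be dominant. It would therefore give a subgroup of index $2$ in $\mathfrak S_4$, or of index $5$ in $\mathfrak S_6$. The latter does not exist. The former is the alternating group, and the corresponding double cover of $\mathbf P^4$ is branched along the discriminant, an irreducible sextic. But $Gr(2,\C^4)$ is a smooth quadric, so its projection is branched along a quadric.
\end{proof}

Let $c'$ be any $G$-equivariant differential of degree one on $H^*(\gr E)$ which is natural in $E$. By Schur's lemma its component at a Bott pair is $\mathrm{id}\otimes c'_{\mu\lambda}$, for a natural map $c'_{\mu\lambda}\colon V_\lambda\to V_\mu$.

\begin{thm}\label{optimal}
Let $X=G/P$ be any rational homogeneous variety. Suppose that for every $E$ the cohomology of $c'$ is isomorphic to $H^*(X,E)$ as a graded $G$-module. Then for every $\beta\in\Phi_X$ there is a Bott pair $(\lambda,\mu)$ with $\mu=\lambda-m_\beta\beta$ such that $c'_{\mu\lambda}$ is nonzero and is not a composition of natural maps
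\[
V_\lambda\longrightarrow V_\kappa\longrightarrow V_\mu,\qquad \kappa\ne\lambda,\mu .
\]
\end{thm}

\begin{proof}
Take $k=m=m_\beta$ and $(\lambda,\mu)=(\lambda_s,\mu_s)$ with $s\gg0$, and write $\lambda=w\cdot\nu$ with $\nu$ dominant. The last part of Lemma \ref{natural} applies to all comparable pairs of weights between $\mu$ and $\lambda$. In particular $c'_{\mu\lambda}$ is multiplication by a unique $u\in U_{k\beta}$.

We first show that $u$ is a nonzero multiple of $\theta(\lambda)$. Since $C_\lambda(\delta)\ne0$ for $0<\delta<k\beta$, no weight of $W\cdot\nu$ lies strictly between $\mu$ and $\lambda$. Let $E$ be a nonzero quotient of $E(\lambda,\mu)$. For both $c$ and $c'$, the complex of multiplicity spaces of $L_\nu$ reduces to $\C v_\lambda\to V_\mu(E)$. The two complexes have the same cohomology. So $uv_\lambda$ vanishes in $E$ if and only if $\theta(\lambda)v_\lambda$ does. Taking $E=E(\lambda,\mu)$ gives $u\ne0$. Taking the quotient by the submodule generated by $\theta(\lambda)v_\lambda$ gives $u\in\C\,\theta(\lambda)$.

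Suppose now that $c'_{\mu\lambda}$ factors for all $s\gg0$. By Lemma \ref{natural} we have $\kappa=\lambda_s-\gamma$ with $0<\gamma<k\beta$, and the factors are given by admissible elements of $U$. One value of $\gamma$ occurs infinitely often. So Proposition \ref{wronski} applies, with $0<j<m$.

The nonzero numbers $\pair{\omega_i}{\beta}$ with $i\in\Sigma$ lie between $m$ and $6$. Hence \eqref{fuchs} excludes $j=1$ and $j=m-1$. The remaining values of $(m,\,j(m-j))$ are
\[
(4,4),\quad(5,6),\quad(6,8),\quad(6,9).
\]
The last two are excluded because $6$ divides neither $8$ nor $9$. In the first two cases the sum in \eqref{fuchs} has a single nonzero term, with $n_i=1$ and $\pair{\omega_i}{\beta}=j(m-j)$. The factors of the Wronskian at the other nodes are constant in $t$. So $K(Pg)$ has Wronskian $\Delta_i(g\exp tf_\beta)$. Composing $K$ with the morphism of Lemma \ref{split} contradicts Lemma \ref{galois}.
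\end{proof}

We can now say on which varieties the theorem of \cite{OR} keeps its original form. Recall that a node of a connected Dynkin diagram is {\it minuscule} if it has coefficient $1$ in the highest coroot.

\begin{coro}\label{tower}
The following conditions on $X=G/P$ are equivalent.
\begin{enumerate}
\item[(i)] There are natural maps $V_\kappa\to V_{\kappa-\beta}$, $\beta\in\Phi_X$, whose compositions along the segments of the Bott pairs, multiplied by suitable scalars, form a complex computing $H^*(X,E)$ for all $E$.
\item[(ii)] $m_\beta=1$ for all $\beta\in\Phi_X$.
\item[(iii)] The nodes of $\Sigma$ can be removed from the Dynkin diagram one at a time, so that each is minuscule in its connected component at the moment it is removed.
\end{enumerate}
\end{coro}

\begin{proof}
Conditions (i) and (ii) are equivalent by Theorems \ref{main} and \ref{optimal}. Assume (ii), and consider a component of the remaining diagram which meets $\Sigma$. Its highest coroot has coefficient $1$ at some node of $\Sigma$, and we remove that node next. Conversely, assume (iii) and let $\beta\in\Phi_X$. The first node removed from the support of $\beta$ is minuscule in a component containing this support. So it has coefficient $1$ in $\beta^\vee$.
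\end{proof}

Condition (iii) says that $X$ is a tower of homogeneous fibrations with minuscule fibres. It holds for every $SL(n)/P$. It fails for $Spin(8)/P(\alpha_2)$, so the ADE assumption alone is not enough. On $E_8/P(\alpha_4)$ arrows of length six cannot be avoided.

\medskip
{\bf Remark.} In \cite{Mu2} the factorization of \cite{Mu1} is asserted for all roots, by means of an auxiliary module of highest weight $\omega/m$, which is infinite dimensional when $m>1$. This extension is not compatible with Proposition \ref{wronski}, and we do not use it. In Example \ref{quadric} it would give $a^2$ in place of $a^2-\frac14q$.

\end{document}
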